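\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MT}{T_{\rm mix}}
\newcommand{\CT}{T_{\rm cov}}
\newcommand{\SCT}{\tau_{\rm cov}}
\newcommand{\CPHI}{C_{\rm PHI}}
\newcommand{\cPHI}{c_{\rm PHI}}

\title{A martingale proof of the cutoff dichotomy\\ for lamplighter chains on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Dembo, Kumagai and Nakamura: lamplighter chains on fractal graphs have cutoff at half the cover time when the spectral dimension exceeds two, and no cutoff when it is below two. In the transient case, one family of martingales locates both the cover time and the mixing time, replacing the theorem of Miller and Peres. Neither case needs sub-Gaussian heat kernel estimates.
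\end{abstract}

\section{Introduction}

For an ergodic Markov chain $\{Y_t\}$ on a finite set, with invariant law $\pi^*$, the distance from equilibrium and the total variation mixing time are
\[
D(t):=\max_{\mathbf{x}}\|\PP_{\mathbf{x}}(Y_t\in\cdot)-\pi^*\|_{\rm TV},
\qquad
\MT(\epsilon):=\min\{t\ge0 : D(t)\le\epsilon\}.
\]
A sequence of chains, indexed by $N$, has \emph{cutoff} at $a_N$ if $\MT(\epsilon)/a_N\to1$ for every $\epsilon\in(0,1)$.

In a lamplighter chain, a random walker on a graph $G$ resets a $\{0,1\}$-valued lamp at each vertex it meets. Mixing therefore depends on the set of unvisited vertices, and the natural time scale is the expected cover time $\CT$ of $G$. H\"aggstr\"om and Jonasson \cite{HJ97} found cutoff at $\frac12\CT$ for complete graphs and none for cycles. For two-dimensional tori, Peres and Revelle \cite{PR04} found cutoff at $\CT$. Miller and Peres \cite{MP12} obtained the threshold $\frac12\CT$ for a large class of locally transient graphs, and the intermediate thresholds are realized by thin tori \cite{DDMP}. Finer descriptions of the unvisited set of $\mathbb{Z}_n^d$, $d\ge3$, appear in \cite{MS17,PRS}.

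On a fractal graph, a ball of radius $r$ has volume of order $r^{d_f}$, and the walk needs time of order $r^{d_w}$ to leave it. Dembo, Kumagai and Nakamura \cite{DKN} proved that the spectral dimension $d_s=2d_f/d_w$ decides the question:
\begin{itemize}
\item for $d_s<2$ the lamplighter chain has no cutoff;
\item for $d_s>2$ it has cutoff at $\frac12\CT$.
\end{itemize}
Their hypotheses hold for Sierpinski gaskets and carpets \cite[Section 2]{DKN}.

The proof in \cite{DKN}, which is the only one we know of, first transfers to finite graphs the two-sided sub-Gaussian heat kernel estimates, the Faber--Krahn inequality and two-sided resistance estimates. For $d_s<2$ it then uses Croydon's modulus of continuity for local times \cite{C15}. For $d_s>2$ it uses the spectral profile to check the hypotheses of \cite[Theorem 1.5]{MP12}. Most of the difficulty lies in that theorem, whose proof cuts the path into excursions across annuli, lets the walk remix between them, and controls hitting probabilities conditioned on the endpoints of the excursions.

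We prove the dichotomy, under the same hypotheses, without any of these results. The main step attaches to each vertex $x$ a clock, which runs when the walk is on a sphere around $x$ and records the risk of hitting $x$ from there. When hitting times are read on these clocks, distant vertices obey an exact product formula. A single supermartingale inequality shows that all the clocks keep nearly the true time. The upper and lower bounds, for covering and for mixing, are then computed as if vertices were visited independently. The same inequality drives the case $d_s<2$. Only textbook facts are used without proof, such as optional stopping, the Perron--Frobenius theorem, Kac's formula for return times and Parseval's identity.

Several ideas are borrowed. Our stopped martingales and their products are a version, for spheres of large radius, of the one-step martingales of Dubroff and Kahn \cite[Section 3]{DK}, who trace them to work of Aldous. Benjamini, Gurel-Gurevich and Morris \cite{BGM} sum hitting risks over the visits to a sphere, and use the orthogonality of martingales attached to distant vertices. Both papers concern covering in linear time. The underlying principle is Meyer's theorem \cite{Meyer} that non-simultaneous point processes become independent when time-changed by their continuous compensators. The supermartingale is that of Donsker and Varadhan \cite{DV}. Bounding the mixing time from below through the excess of unlit lamps, and from above through an $L^2$ estimate on a typical event, follows \cite{PR04,MP12}. For $d_s<2$ we chain local times, as in \cite{KKLV,BDNP}. What we add is the observation that on transient graphs these martingales give sharp constants (Lemma \ref{Lem:Corr} and Proposition \ref{Prop:Late}), together with a direct route from the Harnack inequality to the few estimates needed.

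\subsection{Framework and main results}

Let $(G^{(N)},\mu^{(N)})$, $N\ge1$, be finite connected graphs with symmetric weights $\mu_{xy}$ that are positive exactly on the edges. We drop the index $N$. Write $V$ for the vertex set, $n=\sharp V$, $d(\cdot,\cdot)$ for the graph distance, $B(x,r)$ for closed balls and $R$ for the diameter. With $\mu_x=\sum_y\mu_{xy}$ and $\mu(A)=\sum_{x\in A}\mu_x$, set
\[
P(x,y):=\frac{\mu_{xy}}{\mu_x},\qquad Q:=\frac{I+P}{2},\qquad \pi(x):=\frac{\mu_x}{\mu(V)}.
\]
The letters $c,C$ denote positive constants that may change from line to line but depend neither on $N$ nor on the vertices involved, and $a\asymp b$ means $ca\le b\le Ca$. We always take $N$ large. All limits are as $N\to\infty$ and are uniform in the vertices, including the starting point of the walk. The hypotheses of \cite{DKN} are as follows.

\begin{Assumption}\label{Ass:W}
\textup{(a)} $\mu_{xy}\asymp1$ on edges.
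\textup{(b)} $P(x,y)\ge c$ on edges.
\textup{(c)} $R\to\infty$, and for some $d_f\ge1$ we have $\mu(B(x,r))\asymp r^{d_f}$ for $x\in V$ and $1\le r\le R$.
\end{Assumption}

\begin{Assumption}[Uniform parabolic Harnack inequality]\label{Ass:PHI}
There are $d_w\ge2$, $\CPHI<\infty$ and $\cPHI\in(0,1]$, independent of $N$, with the following property. Let $x_0\in V$, $\rho\le\cPHI R$ and $2\rho\le t_\rho\asymp\rho^{d_w}$. If $u\ge0$ satisfies $u(t+1,\cdot)=Pu(t,\cdot)$ on $B(x_0,2\rho)$ for $0\le t\le4t_\rho$, then
\[
u(i,x)\le\CPHI\{u(j,y)+u(j+1,y)\}
\]
for all $x,y\in B(x_0,\rho)$, $i\in[t_\rho,2t_\rho]$ and $j\in[3t_\rho,4t_\rho]$.
\end{Assumption}

We need this only for integers $\rho$ between some constant $\rho_0\ge1$ and $\cPHI R$, and for one integer $t_\rho$ for each such $\rho$.

\begin{Remark}
Put $T:=R^{d_w}$ and $\alpha:=d_f/d_w$. Assumption \ref{Ass:W} gives $\mu_x\asymp1$, and hence
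\begin{equation}\label{eq:vol}
\pi(x)\asymp n^{-1},\qquad \sharp B(x,r)\asymp r^{d_f}\quad(1\le r\le R),\qquad n\asymp R^{d_f}=T^\alpha .
\end{equation}
\end{Remark}

Let $X$ be the lazy walk, with kernel $Q$, and let $\PP_z$ be its law when $X_0=z$. Define
\[
\tau_x:=\min\{t\ge0:X_t=x\},\qquad U_t:=\{x:\tau_x>t\},\qquad \SCT:=\max_x\tau_x ,
\]
and $\CT:=\max_z\EE_z\SCT$. (The proof shows that any other choice of starting point gives the same theorem.) The lamplighter chain $Y_t=(f_t,X_t)$ lives on $\mathbb{Z}_2^V\times V$. In one step it resets the lamp at $X_t$ by a fair coin, moves according to $Q$, and resets the lamp at $X_{t+1}$ by another fair coin. Its invariant law is $\pi^*(f,y)=2^{-n}\pi(y)$.

\begin{Theorem}[{\cite[Theorem 1.4]{DKN}}]\label{Thm:Main}
Let Assumptions \ref{Ass:W} and \ref{Ass:PHI} hold.

\smallskip\noindent
\textup{(a)} If $d_f<d_w$, the lamplighter chains have no cutoff.

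\smallskip\noindent
\textup{(b)} If $d_f>d_w$, the lamplighter chains have cutoff at $\frac12\CT$.
\end{Theorem}

Both assumptions are in force from now on. Section \ref{Sec:RW} draws three consequences from them, among which is the following bound.

\begin{Proposition}\label{Prop:HK}
For all $x,y\in V$ and $t\ge0$,
\begin{equation}\label{eq:HK}
|Q^t(x,y)-\pi(y)|\le C(1+t)^{-\alpha}.
\end{equation}
\end{Proposition}

Section \ref{Sec:Cov} studies the unvisited set. In the strongly recurrent case, it is likely to be empty at a time of order $T$.

\begin{Proposition}\label{Prop:Cov}
If $d_f<d_w$, there is $C$ such that $\PP_z(\SCT>CT)\le\frac14$ for all $z\in V$.
\end{Proposition}

In the transient case, it is squeezed between sets with a product structure. Let $m:=\lceil\log\log n\rceil$, and call $A\subseteq V$ \emph{separated} if $d(x,y)>2m$ for all distinct $x,y\in A$.

\begin{Proposition}\label{Prop:Late}
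If $d_f>d_w$, there are numbers $\lambda_x\asymp n^{-1}$, $x\in V$, and random sets $S_s\subseteq V$, $s>0$, determined by the path of $X$, with the following properties.

\smallskip\noindent
\textup{(a)} Fix $\epsilon\in(0,1)$ and integers $t\asymp n\log n$. There is an event $\mathcal G$, determined by $X_0,\dots,X_t$, such that $\PP_z(\mathcal G)\to1$ and
\[
S_{(1+\epsilon)t}\subseteq U_t\subseteq S_{(1-\epsilon)t}\qquad\text{on }\mathcal G .
\]
\textup{(b)} For each $s>0$ there are random variables $\xi_x$, with $\frac12\one_{\{x\in S_s\}}\le\xi_x\le\one_{\{x\in S_s\}}$, such that
\begin{equation}\label{eq:prod}
\EE_z\prod_{x\in A}\xi_x=\prod_{x\in A}\varphi_x(z)\,e^{-\lambda_xs}
\qquad\text{for every separated }A .
\end{equation}
Here $0\le\varphi_x(z)\le1$, and $\varphi_x(z)=1$ when $d(x,z)\ge m$.
\end{Proposition}

Theorem \ref{Thm:Main} is deduced in Section \ref{Sec:Mix}.

\section{Random walk estimates from Assumptions \ref{Ass:W} and \ref{Ass:PHI}}\label{Sec:RW}

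We apply the Harnack inequality twice: first to the heat kernel, and then to an eigenfunction.

\begin{Lemma}\label{Lem:Min}
For each integer $1\le r\le R$ there are integers $a_r,b_r\asymp r^{d_w}$ such that
\begin{equation}\label{eq:min}
P^{a_r}(x,\cdot)\le C\,Q^{b_r}(y,\cdot)\qquad\text{whenever }d(x,y)\le r .
\end{equation}
For such $x,y$ and any $h:V\to\mathbb R$, writing $\osc h=\max h-\min h$, we also have
\begin{equation}\label{eq:osc}
|Q^{b_r}h(x)-Q^{b_r}h(y)|\le(1-c)\osc h .
\end{equation}
\end{Lemma}

\begin{proof}
Let $k=\lceil2/\cPHI\rceil$ and $\rho=\max\{\rho_0,\lceil r/k\rceil\}$, so that $\rho\asymp r$ and $\rho\le\cPHI R$. Write $a=t_\rho$ and $b=7a+1$. If $d(x,y)\le\rho$, then Assumption \ref{Ass:PHI} for $u(t,\cdot)=P^t(\cdot,v)$ gives
\[
P^a(x,v)\le2\CPHI\,(P^jQ)(y,v),\qquad 3a\le j\le4a,\quad v\in V .
\]
Now $Q^b=\EE[P^JQ]$, where $J$ is Binomial$(7a,\frac12)$, and $\PP(3a\le J\le4a)\ge c$. Hence $P^a(x,\cdot)\le CQ^b(y,\cdot)$ when $d(x,y)\le\rho$.

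If $d(x,y)\le r$, choose $x=x_0,x_1,\dots,x_k=y$ with $d(x_i,x_{i+1})\le\rho$. Since $P$ and $Q$ commute,
\[
(P^{(k-i)a}Q^{ib})(x_i,\cdot)\le C\,(P^{(k-i-1)a}Q^{(i+1)b})(x_{i+1},\cdot),\qquad 0\le i<k .
\]
This proves \eqref{eq:min} with $a_r=ka$ and $b_r=kb$. Both $Q^{b_r}(x,\cdot)$ and $Q^{b_r}(y,\cdot)$ then dominate $cP^{a_r}(x,\cdot)$, which gives \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:HK}]
Multiply \eqref{eq:min} by $\pi(y)$ and sum over $y\in B(x,r)$. By stationarity and \eqref{eq:vol},
\[
P^{a_r}(x,v)\le \frac{C\pi(v)}{\pi(B(x,r))}\le Cr^{-d_f}.
\]
The largest entry of $P^t$ is non-increasing in $t$, so it is at most $C\{(1+t)^{-\alpha}+n^{-1}\}$ for all $t$. The same bound holds for $Q^t=\EE[P^J]$, where now $J$ is Binomial$(t,\frac12)$, because $\PP(J<t/4)\le e^{-t/8}$. As $n\asymp T^\alpha$, this proves \eqref{eq:HK} for $t\le b_R\asymp T$.

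For $t\ge b_R$, note that $Q^t(\cdot,y)$ has $\pi$-mean $\pi(y)$. Iterating \eqref{eq:osc} with $r=R$ gives
\[
|Q^t(x,y)-\pi(y)|\le\osc Q^t(\cdot,y)\le Ce^{-ct/T}\osc Q^{b_R}(\cdot,y)\le Ce^{-ct/T}T^{-\alpha}\le Ct^{-\alpha}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{Lem:Slow}
There are $x,z\in V$ such that $\PP_z(\tau_x>t)\ge e^{-Ct/T}$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Take $x_0,x$ at distance $R$ and $\rho=\lfloor\min\{\cPHI,\frac13\}R\rfloor$. Then $x\notin B:=B(x_0,2\rho)$. By the Perron--Frobenius theorem there are $\beta\in(0,1]$ and a function $\psi$, positive on $B$ and zero elsewhere, with $P\psi=\beta\psi$ on $B$. Assumption \ref{Ass:PHI} for $u(t,\cdot)=\beta^t\psi$, evaluated at $x_0$, gives $\beta^{t_\rho}\le2\CPHI\beta^{3t_\rho}$. Thus $\beta\ge e^{-C/T}$. Let $z$ maximize $\psi$, and normalize so that $\psi(z)=1$. Since $Q\psi\ge\beta\psi$ on $B$,
\[
\PP_z(\tau_x>t)\ge\EE_z[\psi(X_t);\,X_0,\dots,X_t\in B]\ge\beta^t.\qedhere
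\]
\end{proof}

\section{The unvisited set: Proof of Propositions \ref{Prop:Cov} and \ref{Prop:Late}}\label{Sec:Cov}

Both cases rest on the following inequality.

\begin{Lemma}\label{Lem:DV}
For any $g:V\to[1,3]$, $z\in V$ and $u>0$,
\[
\PP_z\Big(\sum_{j<t}\frac{g-Qg}{g}(X_j)\ge u\ \text{ for some }t\Big)\le3e^{-u}.
\]
\end{Lemma}

\begin{proof}
Since $ve^{1-v}\le1$ for $v=Qg/g$, the process $g(X_t)\exp\{\sum_{j<t}(1-Qg/g)(X_j)\}$ is a positive supermartingale. It starts at a value at most $3$, and reaches $e^u$ on the event in question. Apply the maximal inequality.
\end{proof}

\subsection{Strongly recurrent case: $d_f<d_w$}

\begin{proof}[Proof of Proposition \ref{Prop:Cov}]
Put $\gamma=d_w-d_f>0$ and $\ell_t(x)=\pi(x)^{-1}\sharp\{j<t:X_j=x\}$.

\smallskip\noindent{\sf Step 1: two vertices.}
Let $d(x,y)=r\ge1$ and $h(v)=\PP_v(\tau_x<\tau_y)$. The function $h-Qh$ vanishes off $\{x,y\}$, is non-negative at $x$, and has $\pi$-mean zero. So, for some $\kappa\ge0$,
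\[
h-Qh=\kappa\Big(\frac{\one_x}{\pi(x)}-\frac{\one_y}{\pi(y)}\Big).
\]
For $j<b_r\le CT$, the entries of $Q^j$ are at most $C(1+j)^{-\alpha}$, by \eqref{eq:vol} and \eqref{eq:HK}. As $\alpha<1$,
\[
|h-Q^{b_r}h|=\Big|\sum_{j<b_r}Q^j(h-Qh)\Big|\le C\kappa n\,b_r^{1-\alpha}\le C\kappa T(r/R)^\gamma .
\]
Together with \eqref{eq:osc}, this gives $1=h(x)-h(y)\le1-c+C\kappa T(r/R)^\gamma$. Hence $\kappa\ge c(R/r)^\gamma/T$. Lemma \ref{Lem:DV} for $g=1+h$ now yields, for all $u>0$,
\begin{equation}\label{eq:pair}
\PP_z\big(\tfrac12\ell_t(x)-\ell_t(y)\ge uT\text{ for some }t\big)\le3e^{-\kappa uT}\le3\exp\{-cu(R/r)^\gamma\}.
\end{equation}
For $x=y$ this event is empty.

\smallskip\noindent{\sf Step 2: chaining.}
Let $r_k=8^{-k/\gamma}R$ and $V_0=\{z\}$. For $k\ge1$, let $V_k$ be a maximal set of vertices at mutual distances greater than $r_k$. The balls of radius $r_k/2$ around its points are disjoint, so $\sharp V_k\le C8^{kd_f/\gamma}$. Also $V_k=V$ once $r_k<1$. Give each $y\in V_k$, $k\ge1$, a parent $y'\in V_{k-1}$ with $d(y,y')\le r_{k-1}$. By \eqref{eq:pair}, the inequalities
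\begin{equation}\label{eq:chain}
\ell_t(y)>\tfrac12\ell_t(y')-4^{-k}LT\qquad(t\ge0,\ k\ge1,\ y\in V_k)
\end{equation}
all hold, except with probability at most $C\sum_{k\ge1}8^{kd_f/\gamma}e^{-cL2^k}$. Fix a constant $L$ that makes this at most $\frac18$.

Let $\sigma$ be the time of the $\lfloor LT\pi(z)\rfloor$-th return to $z$, so that $\ell_{\sigma+1}(z)\ge LT$. When \eqref{eq:chain} holds, induction on $k$ gives $\ell_{\sigma+1}\ge4^{-k}LT>0$ on $V_k$, and hence $\SCT\le\sigma$. Return times to $z$ have mean $1/\pi(z)$, so $\EE_z\sigma\le LT$. By Markov's inequality, $\PP_z(\SCT>8LT)\le\frac18+\frac18$.
\end{proof}

\subsection{Transient case: $d_f>d_w$}\label{Subsec:Late}

Here $\alpha>1$. By \eqref{eq:vol} and the choice of $m$,
\begin{equation}\label{eq:K}
m\to\infty,\qquad m\le K:=\max_x\sharp B(x,2m)=o(\log n).
\end{equation}
Define
\[
\zeta_x:=\min\{t\ge0:d(x,X_t)\ge m\},\qquad \varphi_x(y):=\PP_y(\zeta_x<\tau_x).
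\]
The function $\varphi_x$ vanishes at $x$ and equals $1$ where $d(x,\cdot)\ge m$. It is harmonic except at $x$ and on the sphere $\{d(x,\cdot)=m\}$. Thus
\begin{equation}\label{eq:w}
\varphi_x-Q\varphi_x=w_x-\eta_x\one_x ,
\end{equation}
where $\eta_x=Q\varphi_x(x)\in[0,1]$ and $w_x$ is supported on that sphere. There $w_x=1-Q\varphi_x$, so $0\le w_x\le\frac12$ by laziness. We set
\[
\lambda_x:=\eta_x\pi(x).
\]
The next lemma expresses transience: the Poisson equation for $w_x-\lambda_x$ has a uniformly small solution.

\begin{Lemma}\label{Lem:Corr}
There are positive numbers $\delta=\delta_N\to0$ and functions $\chi_x:V\to[-\delta,\delta]$ such that
\[
\chi_x-Q\chi_x=w_x-\lambda_x\qquad(x\in V).
\]
Moreover, $\lambda_x\asymp n^{-1}$ and $\max_{x,y}w_x(y)\to0$.
\end{Lemma}

\begin{proof}
Let $Z_x(y)=\sum_{t\ge0}\{Q^t(y,x)-\pi(x)\}$. By \eqref{eq:HK} the series converges and $|Z_x|\le C$. Also $Z_x-QZ_x=\one_x-\pi(x)$. In view of \eqref{eq:w}, the equation is solved by
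\[
\chi_x:=\varphi_x-1+\eta_xZ_x .
\]
If $d(x,y)\ge m$, then $\varphi_x(y)=1$ and $Q^t(y,x)=0$ for $t<m$. Hence
\[
|\chi_x(y)|\le m\pi(x)+Cm^{1-\alpha}\to0 .
\]
Suppose next that $d(x,y)<m$. Since $w_x(X_t)=0$ for $t<\zeta_x$, optional stopping gives
\[
\chi_x(y)=\EE_y\chi_x(X_{\zeta_x})-\lambda_x\EE_y\zeta_x .
\]
We have just bounded the first term. For the second, let $k=\lceil\sqrt n\,\rceil$. By \eqref{eq:HK}, $Q^k(v,B(x,m))\le CKn^{-1/2}\le\frac12$ for every $v$. So $\EE_y\zeta_x\le2k$ by the Markov property, while $\lambda_x\le C/n$. Thus $\chi_x\to0$ uniformly.

Finally, $\eta_xZ_x(x)=1+\chi_x(x)\ge\frac12$ gives $\eta_x\ge c$, and the equation gives $w_x\le\lambda_x+2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Late}]
Define the clock of $x$, and the set of vertices that are late by their own clocks, as
\[
H_t(x):=-\frac1{\lambda_x}\sum_{j<t}\log\big(1-w_x(X_j)\big),\qquad
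S_s:=\{x:H_{\tau_x}(x)>s\}.
\]

\noindent(a) Put $W_x=\sum_{j<t}w_x(X_j)$. Apply Lemma \ref{Lem:DV} with $u=2\log n$ to the $2n$ functions $g=2\pm\chi_x/\sqrt\delta$. They satisfy $|g-2|\le\sqrt\delta$ and $g-Qg=\pm(w_x-\lambda_x)/\sqrt\delta$. So with probability at least $1-6/n$, for every $x$,
\[
\frac{W_x}{2+\sqrt\delta}-\frac{\lambda_xt}{2-\sqrt\delta}\le2\sqrt\delta\log n,
\qquad
\frac{\lambda_xt}{2+\sqrt\delta}-\frac{W_x}{2-\sqrt\delta}\le2\sqrt\delta\log n .
\]
Since $\lambda_xt\asymp\log n$, these inequalities give $W_x=(1+O(\sqrt\delta))\lambda_xt$. Also $\lambda_xH_t(x)=(1+o(1))W_x$, because $w_x\to0$ uniformly. Therefore
\[
\mathcal G:=\{|H_t(x)-t|<\epsilon t\text{ for all }x\in V\}
\]
has probability tending to one. The clocks are non-decreasing. Hence on $\mathcal G$, $\tau_x>t$ implies $H_{\tau_x}(x)>(1-\epsilon)t$, and $\tau_x\le t$ implies $H_{\tau_x}(x)<(1+\epsilon)t$. These are the two inclusions.

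\smallskip\noindent(b) Let $\sigma_x=\inf\{t\ge0:H_{t+1}(x)>s\}$. This is a stopping time, since $H_{t+1}(x)$ is determined by $X_0,\dots,X_t$. Let $M_t(x)$ be the process
\[
\varphi_x(X_t)\,e^{\lambda_x(H_t(x)-s)}=\frac{e^{-\lambda_xs}\,\varphi_x(X_t)}{\prod_{j<t}(1-w_x(X_j))},
\qquad\text{stopped at time }\sigma_x\wedge\tau_x .
\]
As $\varphi_x=1$ on the support of $w_x$, equation \eqref{eq:w} reads $Q\varphi_x=(1-w_x)\varphi_x$ off $x$. Hence $M(x)$ is a martingale. It takes values in $[0,1]$, because $H_t(x)\le s$ for $t\le\sigma_x$. Let $\xi_x$ be its final value.

Observe that $x\in S_s$ if and only if $\sigma_x<\tau_x$. If $\tau_x\le\sigma_x$, then $\xi_x=0$, since $\varphi_x(x)=0$. If $\sigma_x<\tau_x$, then $H_{\sigma_x}(x)\le s<H_{\sigma_x+1}(x)$. This forces $w_x(X_{\sigma_x})>0$, so $\varphi_x(X_{\sigma_x})=1$ and
\[
\xi_x=e^{\lambda_x(H_{\sigma_x}(x)-s)}\ge1-w_x(X_{\sigma_x})\ge\tfrac12 .
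\]

Finally, $M_{t+1}(x)=M_t(x)$ whenever $X_t\notin B(x,m)$. For separated $A$ the balls $B(x,m)$, $x\in A$, are disjoint. So at each step at most one factor of $\prod_{x\in A}M_t(x)$ can change, and $X_t$ determines which one. The product is therefore a bounded martingale. Equating its initial value with the mean of its final value gives \eqref{eq:prod}.
\end{proof}

\section{Lamplighter mixing: Proof of Theorem \ref{Thm:Main}}\label{Sec:Mix}

Adding a fixed lamp configuration preserves both the dynamics and $\pi^*$, so we may start with all lamps off. For $t\ge1$, given the path of $X$, the lamps of $f_t$ in $U_t$ are then off and the others are independent fair bits. Recall that $D(t)$ is non-increasing.

\subsection{The strongly recurrent case: $d_f<d_w$}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(a)]
Resetting the lamps in $U_t$ by fair coins turns $Y_t$ into a pair with law $2^{-n}Q^t(z,y)$, and changes nothing if $\SCT\le t$. So, by \eqref{eq:vol} and \eqref{eq:HK},
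\[
D(t)\le\max_z\PP_z(\SCT>t)+C(T/t)^\alpha .
\]
Proposition \ref{Prop:Cov} now gives $\MT(\frac12)\le CT$. On the other hand, with $x,z$ as in Lemma \ref{Lem:Slow},
\[
D(t)\ge\PP_z(f_t(x)=0)-\tfrac12=\tfrac12\PP_z(\tau_x>t)\ge\tfrac12e^{-Ct/T},
\]
so $\MT(\epsilon)\ge cT\log\frac1{2\epsilon}$. For a small fixed $\epsilon$, it follows that $\MT(\epsilon)\ge2\MT(\frac12)$ for all large $N$. This rules out cutoff.
\end{proof}

\subsection{The transient case: $d_f>d_w$}

We first record two consequences of the product formula. Put
\[
F(s):=\sum_{x\in V}e^{-\lambda_xs}.
\]

\begin{Lemma}\label{Lem:Mom}
Let $s>0$, let $v_x\in(0,1]$ for $x\in V$, and set $\Lambda=\sum_xv_xe^{-\lambda_xs}$. Then for all $z\in V$,
\begin{align}
\PP_z\Big(\sum_{x\in S_s}v_x<\frac\Lambda2\Big)&\le\frac{16K}\Lambda,\label{eq:low}\\
\sum_{\emptyset\ne A\subseteq V}\PP_z(A\subseteq S_s)^2&\le\exp\{2^{K+2}F(2s)\}-1.\label{eq:up}
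\end{align}
\end{Lemma}

\begin{proof}
For \eqref{eq:low} we may assume $\Lambda\ge4K$. The sum there is at least $\sum_xv_x\xi_x$, which has mean at least $\Lambda-K\ge\frac34\Lambda$ by \eqref{eq:prod}. The same formula shows that $\xi_x$ and $\xi_y$ are uncorrelated when $d(x,y)>2m$. So the variance of $\sum_xv_x\xi_x$ is at most $K\sum_xv_x\EE_z\xi_x\le K\Lambda$, and Chebyshev's inequality applies.

For \eqref{eq:up}, assign to each non-empty $A$ a maximal separated subset $A'\subseteq A$. By \eqref{eq:prod},
\[
\PP_z(A\subseteq S_s)\le\EE_z\prod_{x\in A'}2\xi_x\le\prod_{x\in A'}2e^{-\lambda_xs}.
\]
By maximality $A\subseteq\bigcup_{x\in A'}B(x,2m)$, so each $A'$ arises from at most $2^{K\sharp A'}$ sets $A$. The sum in \eqref{eq:up} is thus at most $\prod_x(1+2^{K+2}e^{-2\lambda_xs})-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(b)]
Define $t_*$ by $F(t_*)=1$. Since $\lambda_x\asymp n^{-1}$, we have $t_*\asymp n\log n$. Comparing $F(s)$ with $F(t_*)$ term by term gives
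\begin{equation}\label{eq:F}
F(s)\ge n^{c}\quad\text{if }\lim s/t_*<1,\qquad F(s)\le n^{-c}\quad\text{if }\lim s/t_*>1,
\end{equation}
where $c>0$ depends on the limit. We show that $\CT\sim t_*$ and that there is cutoff at $\frac12t_*$. In each step $\theta>0$ is fixed, $t=\lceil\theta t_*\rceil$, and $\epsilon>0$ is fixed and small enough in terms of $\theta$. The event $\mathcal G$ is that of Proposition \ref{Prop:Late}(a).

\smallskip\noindent{\sf Step 1: the cover time.}
Let $\theta<1$ and $s=(1+\epsilon)t$, so that $F(s)\ge n^c$. By \eqref{eq:low} with $v_x=1$, the set $S_s$ is non-empty with probability tending to one. On $\mathcal G$ it lies in $U_t$. Hence $\EE_z\SCT\ge(1-o(1))t$.

Let $\theta>1$ and $s=(1-\epsilon)t$. Then $\EE_z\sharp S_s\le2\sum_x\EE_z\xi_x\le2F(s)\to0$, and $U_t\subseteq S_s$ on $\mathcal G$. So $p:=\max_z\PP_z(\SCT>t)\to0$. The Markov property gives $\PP_z(\SCT>kt)\le p^k$, whence $\EE_z\SCT\le t/(1-p)$. Thus $\EE_z\SCT\sim t_*$, uniformly in $z$.

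\smallskip\noindent{\sf Step 2: the lower bound on mixing.}
Let $\theta<\frac12$, $s=(1+\epsilon)t$ and $v_x=e^{-\lambda_xs}$. Then $\Lambda=\sum_xv_x^2=F(2s)\ge n^c$. Consider
\[
\Psi(f):=\sum_xv_x(-1)^{f(x)} .
\]
Under $\pi^*$ it has mean $0$ and variance $\Lambda$, so $\pi^*(\Psi\ge\Lambda/4)\le16/\Lambda\to0$. Given the path of $X$, the variable $\Psi(f_t)$ has variance at most $\Lambda$ and mean $\sum_{x\in U_t}v_x$. By \eqref{eq:low} and the inclusion $S_s\subseteq U_t$ on $\mathcal G$, this mean is at least $\Lambda/2$ with probability tending to one. Chebyshev's inequality gives $\PP_z(\Psi(f_t)\ge\Lambda/4)\to1$. Hence $D(t)\to1$.

\smallskip\noindent{\sf Step 3: the upper bound on mixing.}
Let $\theta>\frac12$ and $s=(1-\epsilon)t$. Then $F(2s)\le n^{-c}$, while $2^K=n^{o(1)}$ by \eqref{eq:K}. So the sum in \eqref{eq:up} tends to zero.

We run the chain for $n=o(t_*)$ further steps, to decouple the position of the walker from the lamps. Since $\alpha>1$, \eqref{eq:HK} gives $Q^n(x,y)=(1+o(1))\pi(y)$. For $y\in V$, let $\nu_y(f)=\PP_z(\mathcal G,\,Y_{t+n}=(f,y))$. Its Fourier coefficients on $\mathbb Z_2^V$ are
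\[
\widehat\nu_y(A):=\sum_f\nu_y(f)(-1)^{\sum_{x\in A}f(x)}=\PP_z(\mathcal G,\,A\subseteq U_{t+n},\,X_{t+n}=y).
\]
On $\mathcal G$ we have $U_{t+n}\subseteq U_t\subseteq S_s$. The Markov property at time $t$ therefore gives
\[
\widehat\nu_y(\emptyset)=(1+o(1))\pi(y),\qquad
0\le\widehat\nu_y(A)\le2\pi(y)\PP_z(\mathcal G,\,A\subseteq U_t)\le2\pi(y)\PP_z(A\subseteq S_s).
\]
By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:up},
\[
\sum_f\big|\nu_y(f)-2^{-n}\widehat\nu_y(\emptyset)\big|\le\Big(\sum_{A\ne\emptyset}\widehat\nu_y(A)^2\Big)^{1/2}=o(\pi(y)).
\]
Summing over $y$, we get $\sum_{f,y}|\nu_y(f)-\pi^*(f,y)|\to0$. As $\PP_z(\mathcal G)\to1$, it follows that $D(t+n)\to0$.

\smallskip
Steps 2 and 3 give cutoff at $\frac12t_*$, and $t_*\sim\CT$ by Step 1.
\end{proof}

\begin{Remark}
The proof of part \textup{(b)} uses the volume growth and the Harnack inequality only through \eqref{eq:HK} and \eqref{eq:K}. On graphs of bounded degree, \eqref{eq:K} holds whenever $m\to\infty$ slowly enough. So there is cutoff at $\frac12\CT$ for every sequence of graphs with $n\to\infty$ that satisfies Assumption \ref{Ass:W}\textup{(a),(b)} and \eqref{eq:HK} for some $\alpha>1$. This does not recover all of \cite[Theorem 1.5]{MP12}, which also allows unbounded degrees.
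\end{Remark}

\end{document}
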